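\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Volume on pluriclosed manifolds]{On the volume of a pseudo-effective class on a compact pluriclosed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex $n$-fold with a pluriclosed Hermitian metric, and let $T$ be a closed positive $(1,1)$-current with $\int_XT_{ac}^n>0$. We prove that the class of $T$ is big and $X$ is K\"ahler in two cases. The first is $n\leq 6$, with no restriction on the singularities of $T$. In the second, $n$ is arbitrary and the non-pluripolar powers of $T$ of degree less than $n$ have finite mass. Thus Boucksom's conjecture holds for pluriclosed manifolds up to dimension six, and so does Demailly's formula for the volume by Morse integrals. No uniform bound on Monge-Amp\`ere masses is assumed.
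\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the transcendental form of the Grauert-Riemenschneider criterion.

Let $X$ be a compact connected complex manifold of dimension $n$. Following Boucksom \cite{Bou02}, the volume of a class $\alpha\in H^{1,1}_{\partial\overline\partial}(X,\mathbb R)$ is
\[
\vol(\alpha):=\sup_T\int_XT_{ac}^n .
\]
Here $T$ runs over the closed positive currents in $\alpha$, and $T_{ac}$ is the absolutely continuous part of $T$. The volume is zero if there is no such current. A class is \emph{big} if it contains a K\"ahler current, that is, a closed current which dominates a Hermitian form. By \cite{DP04}, a big class exists exactly when $X$ is in the Fujiki class.

Siu \cite{Siu84} and Demailly \cite{Dem85} proved that a line bundle with smooth semi-positive curvature, positive at one point, is big. Boucksom proposed the following extension to singular currents and arbitrary classes.

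\begin{conj}[\cite{Bou02}]\label{conj}
If $\vol(\alpha)>0$ for some class $\alpha$, then $X$ is in the Fujiki class.
\end{conj}

Boucksom settled the case of surfaces. Building on work of Chiose \cite{Chi16} on nef classes, Wang \cite{Wan16} proved the conjecture when $X$ has a Hermitian metric $\omega$ such that
\begin{equation}\tag{$*$}
dd^c\omega^k=0\quad\text{for all }k .
\end{equation}
Under $(*)$ the mass $\int_X(\omega+dd^cu)^n$ is independent of $u$. Guedj and Lu \cite{GL22}, and Boucksom, Guedj and Lu \cite{BGL}, showed that it is enough for these masses to be bounded. This covers pluriclosed threefolds. However, Xia and Zhang \cite{XZ} have found a compact manifold on which the masses are unbounded.

A metric is \emph{pluriclosed} if $dd^c\omega=0$. This is much weaker than $(*)$. For example, the product of Gauduchon metrics on two non-K\"ahler surfaces is pluriclosed and does not satisfy $(*)$. On pluriclosed manifolds of higher dimension, the available criteria restrict the singularities. Nguyen \cite{Ngu16} treats smooth semi-positive forms, and Li, Wang and Zhou \cite{LWZ} treat bounded potentials; see also \cite{SW}. Our main theorem has no restriction of this kind.

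\begin{thm}\label{main}
Let $X$ be a compact complex manifold of dimension $n\leq 6$ with a pluriclosed metric. If $\vol(\alpha)>0$, then $\alpha$ is big and $X$ is K\"ahler.
\end{thm}

In every dimension, boundedness of the potential can be replaced by finiteness of the non-pluripolar products $\langle T^k\rangle$ of a single current. On a K\"ahler manifold these products always have finite mass \cite{BEGZ}, so the next theorem characterizes the K\"ahler manifolds among the pluriclosed ones.

\begin{thm}\label{finite}
Let $(X,\omega)$ be a compact pluriclosed manifold of dimension $n$. Let $T$ be a closed positive $(1,1)$-current such that
\[
\int_XT^n_{ac}>0\qquad\text{and}\qquad \int_X\langle T^k\rangle\wedge\omega^{n-k}<\infty\quad\text{for }1\leq k\leq n-1 .
\]
Then the class of $T$ is big and $X$ is K\"ahler.
\end{thm}

For a smooth form $\theta\in\alpha$ and a function $f$, write $\theta_f=\theta+dd^cf$, and put
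\[
\mathfrak m(\alpha):=\inf_{f\in C^\infty(X,\mathbb R)}\int_{\{\theta_f\geq0\}}\theta_f^n .
\]
Demailly \cite{Dem10} conjectured that $\mathfrak m(\alpha)$ is the volume of $\alpha$; see also \cite{KT21}. For K\"ahler manifolds this is now known \cite{Tos}, \cite[Corollary 0.5]{LMMQ}.

\begin{cor}\label{cor}
On a compact pluriclosed manifold of dimension $n\leq 6$, every class satisfies $\vol(\alpha)=\mathfrak m(\alpha)$. This number is finite, and it is positive if and only if $\alpha$ is big.
\end{cor}

These results do not settle Conjecture \ref{conj} in general. The pluriclosed metric is used in an essential way, and the proof of Theorem \ref{main} stops in dimension six. Remark \ref{limits} says where the two restrictions enter.

We conclude as in Chiose \cite{Chi16} and Popovici \cite{Pop16}, by combining Lamari's duality with a Monge-Amp\`ere equation. This needs a lower bound for a mass of degree $n$ and an upper bound for a mass of degree $n-1$. Both would follow from Stokes' theorem if no mass could escape to the poles of the potential. To rule out such an escape, we show that the potential can be lowered near its poles by an arbitrarily large constant without lowering its maximum. Cutting off at depth $t$ costs a multiple $\omega/t$ of the metric. For a pluriclosed metric, the resulting error is $t^{-2}$ times a mass of degree $n-3$, and we prove that masses of degree at most three grow like $o(t^2)$. The upper bound in degree $n-1$ then comes from a Hessian envelope on the product of $X$ with an elliptic curve.

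Section \ref{prelim} contains the preliminaries. In Section \ref{lower} we lower the potential near its poles. In Section \ref{morse} we deduce the mass bounds, and in Section \ref{proofs} we prove the results stated above.

\section{Technical preliminaries}\label{prelim}

For $n\leq2$ a pluriclosed metric satisfies $(*)$ and the results are known \cite{Bou02,Wan16}, so we assume $n\geq3$. We fix a pluriclosed metric $\omega$ and a smooth closed real $(1,1)$-form $\theta$. After rescaling $\omega$ we have
\[
-\omega\leq\theta\leq\omega .
\]
A quasi-plurisubharmonic function $u$ is $\theta$-psh if $\theta_u\geq0$. Pointwise statements about $dd^cu$ for $u\in C^{1,1}$ are meant almost everywhere. Integration by parts for such functions is justified by smooth approximation in $W^{2,p}$, $p<\infty$.

\subsection{Regularization of currents}

\begin{lem}\label{reg}
Let $\varphi\leq-1$ be $\theta$-psh. There are smooth functions $\varphi_j\leq0$ decreasing to $\varphi$, smooth functions $\eta_j$, and a constant $C_0$ such that
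\begin{itemize}
\item[(i)] $1/j\leq\eta_j\leq C_0$, and $\eta_j=1/j$ on $\{\varphi_j\geq-j\}$;
\item[(ii)] $\theta+\eta_j\omega+dd^c\varphi_j>0$ on $X$;
\item[(iii)] $\theta_{\varphi_j}\to(\theta_\varphi)_{ac}$ almost everywhere.
\end{itemize}
In particular $\eta_j\to0$ in $L^1$.
\end{lem}

\begin{proof}
Demailly's regularization \cite{Dem82,Dem92}, in the form given in \cite[\S2]{Bou02}, provides smooth functions $\phi_k$ decreasing to $\varphi$ with the following properties. One has $\theta_{\phi_k}\to(\theta_\varphi)_{ac}$ almost everywhere, and $\theta_{\phi_k}\geq-\lambda_k\omega$, where the $\lambda_k$ are continuous and decrease to a multiple of the Lelong number $\nu(\varphi,\cdot)$.

Fix $j$. The compact sets $\{\phi_k\geq-j\}\cap\{\lambda_k\geq1/(2j)\}$ decrease with $k$. Their intersection is empty, because $\nu(\varphi,\cdot)=0$ wherever $\varphi$ is finite. So they are empty for large $k$, and we take $\varphi_j=\phi_k$ for such a $k$. Put $\eta_j=1/j+(1+\max\lambda_1)\chi$, where $\chi$ is a cut-off function equal to $0$ on $\{\phi_k\geq-j\}$ and to $1$ on $\{\lambda_k\geq1/(2j)\}$.
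\end{proof}

\subsection{Envelopes}

Let $g$ be a real $(1,1)$-form at a point, with eigenvalues $\lambda\in\mathbb R^n$ with respect to $\omega$. For $\delta\in[0,1]$ put
\[
Q_\delta(g):=g^n+n\delta\,g^{n-1}\wedge\omega=\sigma_n(\lambda,\delta)\,\omega^n,
\]
where $\sigma_k$ is the $k$-th elementary symmetric function. We write $g\in\Gamma_\delta$ if $\sigma_k(\lambda,\delta)\geq0$ for $1\leq k\leq n$. The following facts are standard properties of G\aa rding cones.
\begin{itemize}
\item $\Gamma_\delta$ is closed and convex, it contains the semi-positive forms, and $\Gamma_0$ consists exactly of these forms.
\item Every $g\in\Gamma_\delta$ satisfies $g\geq-\delta\omega$.
\item $Q_\delta\geq0$ on $\Gamma_\delta$, and $Q_\delta=0$ on the boundary of $\Gamma_\delta$.
\item For $g\in\Gamma_\delta$, the linearization
\[
L_\delta(g):=n\,g^{n-1}+n(n-1)\delta\,g^{n-2}\wedge\omega
\]
is a semi-positive $(n-1,n-1)$-form.
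\end{itemize}

We use a theorem of Chu and McCleerey \cite{CM21}. On a compact Hermitian manifold, let $\gamma$ be a smooth strictly $m$-positive $(1,1)$-form, not necessarily closed. Then the $(\gamma,m)$-subharmonic envelope of a smooth function is of class $C^{1,1}$, and its $m$-Hessian measure vanishes off the contact set.

\begin{lem}\label{env}
Let $\gamma$ be a smooth real $(1,1)$-form such that $\gamma+dd^c\rho>0$ for some smooth $\rho$. Let $f$ be smooth and $\delta\in[0,1]$. There is a function $U=P^\delta_\gamma(f)\in C^{1,1}(X)$ such that
\begin{itemize}
\item[(i)] $U\leq f$ and $\gamma+dd^cU\in\Gamma_\delta$;
\item[(ii)] $U\geq w$ for every $w\in C^{1,1}$ with $w\leq f$ and $\gamma+dd^cw\geq0$;
\item[(iii)] $Q_\delta(\gamma+dd^cU)=0$ on $\{U<f\}$, and $dd^cU=dd^cf$ on $\{U=f\}$.
\end{itemize}
\end{lem}

\begin{proof}
Replacing $(\gamma,f)$ by $(\gamma+dd^c\rho,f-\rho)$, we may assume $\gamma>0$. For $\delta=0$, apply the theorem on $X$ with $m=n$.

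For $\delta>0$, let $(E,\omega_E)$ be a flat elliptic curve. Apply the theorem with $m=n$ on $(X\times E,\omega+\omega_E)$, to the form $\gamma+\delta\omega_E$ and the function $f$. The envelope is invariant under the translations of $E$, so it is a function $U$ on $X$. The eigenvalues of $\gamma+\delta\omega_E+dd^cU$ are those of $\gamma+dd^cU$ together with $\delta$, which gives the statement.
\end{proof}

\subsection{Lamari's criterion and the Monge-Amp\`ere equation}

A \emph{Gauduchon form} is a smooth strictly positive $(n-1,n-1)$-form $\Omega$ with $dd^c\Omega=0$.

\begin{thm}[\cite{Lam99}]\label{lamari}
Let $\gamma$ be a smooth real $(1,1)$-form. There is a distribution $u$ with $\gamma+dd^cu\geq0$ if and only if $\int_X\gamma\wedge\Omega\geq0$ for every Gauduchon form $\Omega$.
\end{thm}

\begin{thm}[\cite{TW10}]\label{TW}
Let $\gamma$ be a Hermitian metric and $\mu$ a smooth positive volume form. There are a smooth function $w$ and a constant $c>0$ such that $\gamma+dd^cw>0$ and $(\gamma+dd^cw)^n=c\mu$.
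\end{thm}

\subsection{Growth of the masses}

Fix $\Lambda\geq1$. For $u\in C^{1,1}$ with $u\leq0$ and $dd^cu\geq-\Lambda\omega$, and for $t\geq1$, put
\[
m_k(u,t):=\int_{\{u>-t\}}\big((\Lambda+1)\omega+dd^cu\big)^k\wedge\omega^{n-k}.
\]

\begin{lem}\label{growth}
\begin{itemize}
\item[(i)] $m_k(u,t)\leq Ct^k$, with $C$ independent of $u$ and $t$.
\item[(ii)] Let $\varphi\leq0$ be $\theta$-psh, and suppose that $T=\theta_\varphi$ puts no mass on $\{\varphi=-\infty\}$. Fix $B\geq0$ and $k\leq3$. Then $m_k(u,t)=o(t^2)$ as $t\to\infty$, uniformly among the functions $u\geq2\varphi-B$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\kappa$ be a smooth convex increasing function with $\kappa(x)=x$ for $x\geq-t$, which is constant for $x\leq-t-2$. Put $\tilde u=\kappa(u)$. Then
\[
\max(u,-t-2)\leq\tilde u\leq0,\qquad G:=(\Lambda+1)\omega+dd^c\tilde u\geq\omega,
\]
and $m_k(u,t)\leq M_k:=\int_XG^k\wedge\omega^{n-k}$.

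We have $dG=(\Lambda+1)d\omega$. So $dd^c(G^{k-1}\wedge\omega^{n-k})$ is a sum of products of $G^l$, $l\leq k-1$, with fixed smooth forms. Integrating by parts,
\begin{equation}\label{rec}
M_k\leq C\int_X(1+|\tilde u|)\,G^{k-1}\wedge\omega^{n-k+1}\leq CtM_{k-1}.
\end{equation}
This proves (i).

In case (ii) the functions $\tilde u$ are bounded in $L^1$. Being uniformly quasi-plurisubharmonic, they are bounded in $W^{1,3/2}$. The first inequality in \eqref{rec} then gives $M_1\leq C$. Since $\varphi\in L^3$, another integration by parts gives
\[
\Big|\int_X\varphi\,dd^c\tilde u\wedge\omega^{n-1}-\int_X\tilde u\,dd^c\varphi\wedge\omega^{n-1}\Big|\leq C\int_X|\varphi|\,(|\tilde u|+|d\tilde u|)\,\omega^n\leq C .
\]
Using $|\tilde u|\leq B-2\varphi$ twice, we obtain
\begin{align*}
\int_X|\tilde u|\,G\wedge\omega^{n-1}&\leq C+2\int_X(-\varphi)\,dd^c\tilde u\wedge\omega^{n-1}\\
&\leq C+2\int_X\min(B-2\varphi,\,t+2)\,T\wedge\omega^{n-1}.
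\end{align*}
The last integral does not involve $u$. It is $o(t)$ by dominated convergence, because $\varphi$ is finite almost everywhere for the measure $T\wedge\omega^{n-1}$. By \eqref{rec}, $M_2=o(t)$ and $M_3=o(t^2)$.
\end{proof}

\subsection{A comparison principle}

The next lemma is a variant of the weak comparison principle of Hermitian pluripotential theory \cite{KN15}. What matters is the size of the error when $dd^c\omega=0$.

\begin{lem}\label{comp}
Let $0<\varepsilon\leq3$, $\delta\in[0,1]$ and $u,v\in C^{1,1}$. Put
\[
g_u=\theta_u+\varepsilon\omega,\qquad g_v=\theta_v+\varepsilon\omega,\qquad D=\{u<v\}.
\]
Suppose that on $D$ we have $g_u,g_v\in\Gamma_\delta$ and $v-u\leq H$. Let $G\geq\omega$ be a measurable form on $D$ with $-G\leq g_u,g_v\leq G$. Then
\[
\int_DQ_\delta(g_v)\leq\int_DQ_\delta(g_u)+C\varepsilon(\varepsilon+\delta)H\int_DG^{n-3}\wedge\omega^3,
\]
where $C$ depends only on $(X,\omega)$.
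\end{lem}

\begin{proof}
Put $h=v-u$, $g_s=g_u+s\,dd^ch$ and $L=\int_0^1L_\delta(g_s)\,ds$. Then $Q_\delta(g_v)-Q_\delta(g_u)=dd^ch\wedge L$, and $L\geq0$ on $D$. Let $\chi$ be a smooth convex function which vanishes on $(-\infty,0]$ and has $\chi'\leq1$. Then
\begin{align*}
\int_X\chi'(h)\,dd^ch\wedge L&=\int_Xdd^c\chi(h)\wedge L-\int_X\chi''(h)\,dh\wedge d^ch\wedge L\\
&\leq\int_X\chi(h)\,dd^cL .
\end{align*}
We have $dg_s=\varepsilon\,d\omega$ and $dd^cg_s=0$. With $\Theta=d\omega\wedge d^c\omega$, it follows that
\begin{align*}
dd^c(g_s^{n-1})&=(n-1)(n-2)\,\varepsilon^2\,\Theta\wedge g_s^{n-3},\\
dd^c(g_s^{n-2}\wedge\omega)&=(n-2)\,\varepsilon\,\Theta\wedge\big(2g_s^{n-3}+(n-3)\varepsilon\,g_s^{n-4}\wedge\omega\big).
\end{align*}
Hence $|dd^cL|\leq C\varepsilon(\varepsilon+\delta)\,G^{n-3}\wedge\omega^3$ on $D$. Now let $\chi'$ increase to the characteristic function of $(0,\infty)$.
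\end{proof}

\section{Lowering a potential near its poles}\label{lower}

In this section $\varphi\leq-1$ is $\theta$-psh, and $T=\theta_\varphi$ satisfies $\int_XT^n_{ac}>0$. We fix $\varphi_j$, $\eta_j$ and $C_0$ as in Lemma \ref{reg}. We also fix $H\geq1$ and $c>0$ such that $\int_{\{\varphi>-H\}}T_{ac}^n>c$. By Fatou's lemma,
\begin{equation}\label{fatou}
\int_{\{\varphi>-H\}}(\theta_{\varphi_j}+\omega/j)^n>c\qquad\text{for all large }j .
\end{equation}

\begin{defin}\label{gap}
We say that $\varphi$ has the \emph{gap property} if for every $A>0$ there is $t>0$ such that, for all large $j$, some $\psi_j\in C^{1,1}$ satisfies
\[
\theta_{\psi_j}+\eta_j\omega\geq0,\qquad\max_X\psi_j=0,\qquad\psi_j\leq\varphi_j-A\ \text{ on }\{\varphi_j\leq-t\}.
\]
\end{defin}

The point is that $t$ is independent of $j$, so that the loss of positivity tends to zero while the depth stays fixed.

\subsection{Dimension at most six}

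\begin{prop}\label{six}
If $n\leq6$ and $T$ puts no mass on $\{\varphi=-\infty\}$, then $\varphi$ has the gap property.
\end{prop}

\begin{proof}
Fix $A>0$ and put $B=A+H$. Choose $s\in(0,1)$ with $s\,6^n\int_X\omega^n<c/2$. Let $\varepsilon\in(0,1)$ be a small number, to be fixed at the end, and put
\[
\tau=\frac{B}{s\varepsilon},\qquad t=\tau+H .
\]
Below, $o(1)$ denotes a quantity which tends to $0$ with $\varepsilon$, uniformly in $j\geq t+1$. Note that $1/j\leq\varepsilon$ for such $j$.

Let $\kappa$ be a smooth increasing function with $\kappa(x)=x$ for $x\leq-t-1$, with $\kappa(x)=A$ for $x\geq-t$, and with $\kappa(x)\geq x$ for $x\leq0$. Put
\[
v=P^0_{\theta+\eta_j\omega}(\kappa(\varphi_j))-A .
\]
Then $\varphi_j-A\leq v\leq0$ on $X$, and $v\leq\varphi_j-A$ on $\{\varphi_j\leq-t-1\}$. It suffices to prove that $\max v=0$ for all large $j$, since we may then take $\psi_j=v$.

Suppose that $\max v<0$ for some large $j$. Then the envelope does not touch its obstacle on $\{\varphi_j\geq-t\}$. Writing $P=\theta_v+\eta_j\omega\geq0$, we get
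\begin{equation}\label{zero}
P^n=0\quad\text{on }\{\varphi_j\geq-t\}.
\end{equation}

\emph{Step 1: a less singular function.} Put
\[
U=P^0_{\theta+(\eta_j+\varepsilon)\omega}(0),\qquad R=\theta_U+(\eta_j+\varepsilon)\omega\geq0 .
\]
The function $(1-\varepsilon)v$ is a competitor for $U$, because
\[
\theta+(\eta_j+\varepsilon)\omega+(1-\varepsilon)dd^cv\geq(1-\varepsilon)P+\varepsilon(\theta+\omega)\geq0 .
\]
Thus $U-v\geq-\varepsilon v\geq0$, and
\[
D_1:=\{U-v<B/s\}\subset\{v>-\tau\}\subset\{\varphi_j>-t-1\}.
\]
In particular $\eta_j=1/j$ on $D_1$. By Lemma \ref{env}, $R^n\leq3^n\omega^n$ on $D_1$.

\emph{Step 2: a bound for the mixed masses.} Apply Lemma \ref{comp}, with $\delta=0$ and parameter $\varepsilon+1/j\leq2\varepsilon$, to the functions $U$ and $(U+v)/2+B/(2s)$. The comparison set is $D_1$. On it the two forms are $R$ and $(P+R+\varepsilon\omega)/2$, and the two functions differ by at most $B/(2s)$.

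We may take $G=(\Lambda+1)\omega+dd^c(U+v)$, where $\Lambda=2C_0+10$. We have $U+v\geq2\varphi-2A$ on $X$ and $U+v>-2\tau$ on $D_1$. Since $n-3\leq3$, Lemma \ref{growth}(ii) bounds the error term by
\[
C\varepsilon^2\,\frac Bs\;m_{n-3}(U+v,2\tau)=\varepsilon^2\,o(\tau^2)=o(1).
\]
Therefore
\begin{equation}\label{mixed}
\int_{D_1}(P+R)^n\leq6^n\int_X\omega^n+o(1).
\end{equation}

\emph{Step 3: comparison with $\varphi_j$.} Put $u=(1-s)v+sU$ and $D_2=\{u<\varphi_j+H\}$. Since $u\leq0$, the set $D_2$ contains $\{\varphi>-H\}$. On $D_2$ we have
\[
s(U-v)<\varphi_j+H-v\leq B .
\]
So $D_2\subset D_1$, and on $D_2$ we have $\varphi_j+H-u\leq B$ and $\varphi_j>v-H>-t$. By \eqref{zero}, $P^n=0$ on $D_2$.

Apply Lemma \ref{comp} to $u$ and $\varphi_j+H$, with $\delta=0$ and parameter $s\varepsilon+1/j$. On $D_2$ the first form is $(1-s)P+sR$, and the second is at least $\theta_{\varphi_j}+\omega/j\geq0$. Take $G=(\Lambda+1)\omega+dd^c(u+\varphi_j)$. We have $u+\varphi_j\geq2\varphi-A$ on $X$ and $u+\varphi_j>-2t$ on $D_2$, so the error term is again $o(1)$.

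Expanding the $n$-th power gives $((1-s)P+sR)^n\leq P^n+s(P+R)^n$. From \eqref{fatou} and \eqref{mixed} we conclude that
\[
c<\int_{D_2}(\theta_{\varphi_j}+\omega/j)^n\leq s\int_{D_1}(P+R)^n+o(1)\leq\frac c2+o(1).
\]
This is impossible once $\varepsilon$ is small enough. The choice of $\varepsilon$, and hence of $t$, does not depend on $j$.
\end{proof}

\subsection{Currents with finite non-pluripolar products}

Recall that $\langle T^k\rangle$ is the increasing limit, as $r\to\infty$, of the restrictions to $\{\varphi>-r\}$ of the Bedford-Taylor products $(\theta+dd^c\max(\varphi,-r))^k$; see \cite{BT87,BEGZ}.

\begin{prop}\label{fin}
If $\int_X\langle T^k\rangle\wedge\omega^{n-k}<\infty$ for $1\leq k\leq n-1$, then $\varphi$ has the gap property.
\end{prop}

\begin{proof}
Fix $A>0$ and let $t\geq A$. Choose a smooth function $\chi:\mathbb R\to[0,1]$ which equals $0$ on $(-\infty,-t-1]$ and $1$ on $[-t,\infty)$. Put
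\[
v_j=P^0_{\theta+\eta_j\omega}\big(\varphi_j+A\chi(\varphi_j)\big),\qquad P=\theta_{\varphi_j}+\omega/j,\qquad P'=\theta_{v_j}+\omega/j .
\]
Then $0\leq v_j-\varphi_j\leq A$, and $P,P'\geq0$ on $\{\varphi_j\geq-j\}$.

\emph{Step 1: the mixed masses are bounded.} We claim that there is a constant $C_A$, independent of $t$, such that
\begin{equation}\label{rel}
\limsup_{j\to\infty}\int_{\{\varphi_j>-r\}}P'^{\,a}\wedge P^b\wedge\omega^{n-a-b}\leq C_A
\end{equation}
whenever $r\geq1$ and $a+b\leq n-1$. We argue by induction on $a$.

Let $a=0$. The weight $1+\max(\varphi_j,-r-1)-\max(\varphi_j,-r)$ lies in $[0,1]$. It equals $1$ on $\{\varphi_j\geq-r\}$ and $0$ on $\{\varphi_j\leq-r-1\}$. Integrate it against $P^b\wedge\omega^{n-b}$; here $\varphi_j$ may be replaced by $\max(\varphi_j,-r-2)$. The Bedford-Taylor theorem for decreasing sequences of bounded potentials shows that the limit is at most $\int_X\langle T^b\rangle\wedge\omega^{n-b}$.

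Now let $a+b\leq n-2$, and put $S=P'^{\,a}\wedge P^b\wedge\omega^{n-1-a-b}$. Fix a smooth convex increasing function $\kappa$ with $\kappa=0$ on $(-\infty,-2]$ and $\kappa(-1)=1$. Put
\[
\rho=\kappa(\varphi_j/r),\qquad K=\{\varphi_j>-2r\},\qquad N=\sum_{a'\leq a,\ b'\leq b}\int_KP'^{\,a'}\wedge P^{b'}\wedge\omega^{n-a'-b'},
\]
where $j\geq2r$. With constants independent of $r$, $t$ and $j$, we have
\[
0\leq\rho\leq C\mathbf 1_K,\qquad dd^c\rho\geq-C\mathbf 1_K\omega,\qquad 2\,d\rho\wedge d^c\rho\leq dd^c\rho^2+C\mathbf 1_K\omega .
\]
Let $S'$ be any form $P'^{\,a'}\wedge P^{b'}\wedge\omega^{n-1-a'-b'}$ with $a'\leq a$ and $b'\leq b$. Since $dP=dP'=d\omega/j$, we have $\int_K|dd^cS'|\leq CN$. Stokes' theorem then gives
\[
\int_X(dd^c\rho+C\mathbf 1_K\omega)\wedge S'\leq CN,\qquad\int_Xd\rho\wedge d^c\rho\wedge S'\leq CN,
\]
and both integrands are non-negative. Expand $dd^c(\rho S)$, and apply the Cauchy-Schwarz inequality to the terms containing $d\rho$ or $d^c\rho$. This yields $\int_X|dd^c(\rho S)|\leq CN$. Hence
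\begin{align*}
\int_X\rho\,P'\wedge S&=\int_X\rho\,P\wedge S+\int_X(v_j-\varphi_j)\,dd^c(\rho S)\\
&\leq C\int_KP\wedge S+CAN .
\end{align*}
The right-hand side is controlled by the induction hypothesis. This proves \eqref{rel} for $(a+1,b)$.

\emph{Step 2: comparison.} Put $\varepsilon=A/t$, $w_j=(1+\varepsilon)\varphi_j+A$ and $D=\{v_j<w_j\}$. Since $v_j\geq\varphi_j$, we have $D\subset\{\varphi_j>-t\}$. On $D$ we have $v_j<\varphi_j+A$, so the envelope does not touch its obstacle there. Thus $P'^{\,n}=0$ on $D$ for $j\geq t$.

Apply Lemma \ref{comp} to $v_j$ and $w_j$, with $\delta=0$ and parameter $\varepsilon+2/j$. For large $j$, on $D$ we have $w_j-v_j\leq A$ and
\[
0\leq\theta_{v_j}+(\varepsilon+2/j)\omega\leq P'+2\varepsilon\omega,\qquad\theta_{w_j}+(\varepsilon+2/j)\omega\geq P .
\]
We may take for $G$ a fixed multiple of $P+P'+\omega$. Together with \eqref{rel}, this gives
\[
\limsup_{j\to\infty}\int_DP^n\leq C_A'\,\varepsilon,
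\]
with $C_A'$ independent of $t$. Fix $t$ so large that $C'_A\varepsilon<c$.

By \eqref{fatou}, for large $j$ the set $D$ does not contain $\{\varphi>-H\}$. At a point of this set outside $D$ we have $v_j\geq w_j\geq A-2H$. So the function $\psi_j=v_j-\max v_j$ satisfies $\psi_j\leq\varphi_j-(A-2H)$ on $\{\varphi_j\leq-t-1\}$. Since $H$ is fixed and $A$ is arbitrary, the proposition follows.
\end{proof}

\section{Bounding the masses by Morse integrals}\label{morse}

The gap property of one potential controls all the positive currents in its class. In this section the dimension is arbitrary.

\begin{thm}\label{bound}
Suppose that some $\theta$-psh function $\varphi$ has the gap property. Then for every $\theta$-psh function $u$, every smooth $f$ and every $\delta\in[0,1]$,
\begin{equation}\label{Q}
\int_XQ_\delta\big((\theta_u)_{ac}\big)\leq\int_{\{\theta_f\in\Gamma_\delta\}}Q_\delta(\theta_f).
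\end{equation}
In particular, if $\alpha$ is the class of $\theta$, then
\begin{equation}\label{two}
\int_X(\theta_u)_{ac}^n\leq\mathfrak m(\alpha),\qquad n\int_X(\theta_u)^{n-1}_{ac}\wedge\omega\leq(n+1)\int_X\omega^n .
\end{equation}
\end{thm}

\begin{proof}
We may assume $u\leq-1$ and $f\geq0$. Let $(u_j,\eta'_j)$ be given by Lemma \ref{reg} for $u$. Fix $s\in(0,1)$ and $A>s^{-1}\max f$, and take $t$ and $\psi_j$ as in Definition \ref{gap}. Put
\[
U_j=P^\delta_{\theta+(\eta_j+\eta_j')\omega}(f),\qquad v_j=(1-s)u_j+s\psi_j+sA,\qquad D_j=\{U_j<v_j\}.
\]
By Lemma \ref{env}, $U_j\geq u_j$ and $U_j\geq\varphi_j$. On $\{\varphi_j\leq-t\}$ we have $v_j\leq(1-s)u_j+s\varphi_j\leq U_j$. Hence on $D_j$
\[
-t<\varphi_j\leq U_j<v_j\leq sA,\qquad(1-s)u_j>-t-sA .
\]
These bounds do not depend on $j$. So $\eta_j=\eta'_j=1/j$ on $D_j$ for large $j$.

Apply Lemma \ref{comp} to $U_j$ and $v_j$ with $\varepsilon=2/j$. Both functions are uniformly quasi-plurisubharmonic, uniformly bounded above on $X$, and uniformly bounded on $D_j$. Lemma \ref{growth}(i), applied to $U_j+v_j$ minus a constant, shows that the error term is $O(1/j)$. On $D_j$ we have
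\[
\theta_{v_j}+\varepsilon\omega\geq(1-s)(\theta_{u_j}+\varepsilon\omega)\geq0 .
\]
Using Lemma \ref{env}(iii), we obtain
\begin{equation}\label{jth}
(1-s)^n\int_{D_j}Q_\delta(\theta_{u_j}+\varepsilon\omega)\leq\int_{\{\theta_f+\varepsilon\omega\in\Gamma_\delta\}}Q_\delta(\theta_f+\varepsilon\omega)+O(1/j).
\end{equation}
Denote the right-hand side of \eqref{Q} by $I$. The function $\mathbf 1_{\Gamma_\delta}Q_\delta$ is continuous, so the right-hand side of \eqref{jth} tends to $I$.

The functions $u_j$ are bounded in $L^1$. So are the $\psi_j$, independently of $A$, because $\max\psi_j=0$ and $dd^c\psi_j\geq-(C_0+1)\omega$. Since $D_j\supset\{v_j>\max f\}$, it follows that
\[
\int_{X\setminus D_j}\omega^n\leq\frac{C}{sA-\max f},
\]
with $C$ independent of $A$ and $j$. For $N>0$, truncate the integrand on the left of \eqref{jth} at $N\omega^n$, and let $j\to\infty$. By Lemma \ref{reg}(iii),
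\[
\int_X\min\big(Q_\delta((\theta_u)_{ac}),N\omega^n\big)\leq\frac{I}{(1-s)^{n}}+\frac{CN}{sA-\max f}.
\]
Letting $A\to\infty$, then $N\to\infty$, then $s\to0$, we get \eqref{Q}.

The first inequality in \eqref{two} is the case $\delta=0$. The second is the case $\delta=1$, $f=0$, since $|Q_1(\theta)|\leq(n+1)\omega^n$.
\end{proof}

\section{The Grauert-Riemenschneider criterion: Proofs of the main results}\label{proofs}

We first construct currents with a prescribed lower bound on their density. For a related argument on K\"ahler manifolds, see \cite[Proposition 5.3]{LMMQ}.

\begin{lem}\label{density}
Suppose that the class $\alpha$ of $\theta$ contains a positive current. Let $\mu$ be a smooth positive volume form of mass $1$. Then there is a $\theta$-psh function $u$ with $(\theta_u)_{ac}^n\geq\mathfrak m(\alpha)\,\mu$ almost everywhere.
\end{lem}

\begin{proof}
Apply Lemma \ref{reg} to any $\theta$-psh function $\varphi\leq-1$, and then Theorem \ref{TW} to the metrics $\theta+\eta_j\omega+dd^c\varphi_j$. We obtain smooth functions $w_j$ with $\max w_j=0$ and
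\[
\theta_{w_j}+\eta_j\omega>0,\qquad(\theta_{w_j}+\eta_j\omega)^n=c_j\mu .
\]
Since $\eta_j>0$,
\[
c_j=\int_X(\theta_{w_j}+\eta_j\omega)^n\geq\int_{\{\theta_{w_j}\geq0\}}\theta_{w_j}^n\geq\mathfrak m(\alpha).
\]
A subsequence of $w_j$ converges in $L^1$ to a function $u$, which is $\theta$-psh because $\eta_j\to0$ in $L^1$. The lower bound on the density passes to the absolutely continuous part of the weak limit, by the concavity of $\det^{1/n}$; see \cite[Proposition 2.1]{Bou02}.
\end{proof}

\begin{thm}\label{criterion}
Suppose that $\varphi$ is $\theta$-psh, that $\int_X(\theta_\varphi)_{ac}^n>0$, and that $\varphi$ has the gap property. Then the class $\alpha$ of $\theta$ is big.
\end{thm}

\begin{proof}
By \eqref{two}, $\mathfrak m(\alpha)>0$. Let $\Omega$ be a Gauduchon form, normalized so that $\mu=\omega\wedge\Omega$ has mass $1$. Take $u$ as in Lemma \ref{density}, and put $R=(\theta_u)_{ac}$.

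Let $\lambda$ be the smallest eigenvalue of $R$. Then $R\wedge\Omega\geq\lambda\mu$ and $R^n\leq n\lambda\,R^{n-1}\wedge\omega$. Hence, almost everywhere,
\[
\frac{R\wedge\Omega}{\mu}\cdot\frac{nR^{n-1}\wedge\omega}{\mu}\geq\frac{R^n}{\mu}\geq\mathfrak m(\alpha).
\]
As in \cite{Pop16}, the Cauchy-Schwarz inequality gives
\[
\Big(\int_XR\wedge\Omega\Big)\Big(n\int_XR^{n-1}\wedge\omega\Big)\geq\mathfrak m(\alpha).
\]
The first factor is at most $\int_X\theta_u\wedge\Omega=\int_X\theta\wedge\Omega$, and the second is bounded by \eqref{two}. Thus
\[
\int_X(\theta-\varepsilon_0\omega)\wedge\Omega\geq0,\qquad\varepsilon_0:=\frac{\mathfrak m(\alpha)}{(n+1)\int_X\omega^n}>0 .
\]
The constant $\varepsilon_0$ is independent of $\Omega$. By Theorem \ref{lamari}, $\alpha$ contains a current which dominates $\varepsilon_0\omega$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{finite}]
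A manifold with a big class is in the Fujiki class \cite{DP04}, and a pluriclosed manifold in the Fujiki class is K\"ahler \cite[Theorem 2.2]{Chi14}. So only bigness has to be proved. In Theorem \ref{finite} it follows from Proposition \ref{fin} and Theorem \ref{criterion}.

For Theorem \ref{main}, choose a positive current $T_0\in\alpha$ with $\int_X(T_0)_{ac}^n>0$. Let $T=\langle T_0\rangle$ be its restriction to the set where its potential is finite. This current is closed and puts no mass on pluripolar sets \cite[\S1]{BEGZ}. Moreover $T_{ac}=(T_0)_{ac}$ and $T_0-T\geq0$. Proposition \ref{six} and Theorem \ref{criterion}, applied in the class of $T$, give a K\"ahler current $T'$ cohomologous to $T$. Then $T'+(T_0-T)$ is a K\"ahler current in $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\vol(\alpha)>0$, then $\alpha$ is big and $X$ is K\"ahler by Theorem \ref{main}. In this case the formula is \cite[Corollary 0.5]{LMMQ}. A big class clearly has positive volume, and $\mathfrak m(\alpha)$ is always finite. It remains to show that $\vol(\alpha)=0$ implies $\mathfrak m(\alpha)=0$.

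If $\alpha$ contains a positive current, this follows from Lemma \ref{density}. Otherwise Theorem \ref{lamari} gives a Gauduchon form $\Omega$ with $\int_X\theta\wedge\Omega<0$. The elliptic operator $f\mapsto dd^cf\wedge\Omega$ maps onto the top-degree forms of integral zero. So there is a smooth $f$ with $\theta_f\wedge\Omega<0$ everywhere, and then $\{\theta_f\geq0\}$ is empty.
\end{proof}

\begin{rem}\label{limits}
The bound $n\leq6$ is used only in Proposition \ref{six}, to ensure that $m_{n-3}(u,t)=o(t^2)$. For $n\geq7$ the argument of Lemma \ref{growth} gives only $o(t^{n-4})$. By Theorem \ref{criterion}, Conjecture \ref{conj} for pluriclosed manifolds of any dimension is reduced to the gap property.

The equation $dd^c\omega=0$ is used only in Lemma \ref{comp}. Without it, the error term there has order $\varepsilon+\delta$ and involves masses of degree $n-2$. For $\delta=1$ it no longer tends to zero, and the second bound in \eqref{two} is lost.

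Finally, our hypothesis is $\vol(\alpha)>0$. We do not prove that a nef class with $\alpha^n>0$ satisfies it, which is what the conjecture of Demailly and P\u aun \cite{DP04} would require.
\end{rem}

\end{document}
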